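\documentclass[english]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\reg}{\mathrm{reg}}

\title{Singular varieties with split tangent sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14M22, 14F10, 32M25}
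\keywords{split tangent sheaf, foliation, partial connection, free curve}

\begin{document}

\begin{abstract}
Let $X$ be a normal projective variety, with arbitrary singularities, whose tangent bundle is ample on some curve in the smooth locus. We prove that every splitting of $T_X$ comes from a product decomposition of a quasi-\'etale cover. The underlying integrability criterion holds on any complex manifold. For projective klt varieties we describe the bracket of an arbitrary splitting, and deduce that the positivity of one direct factor is enough for its algebraic integrability.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $X$ be a normal projective variety with a decomposition $T_X=V_1\oplus V_2$. H\"oring proved that the $V_i$ are foliations with algebraic leaves when $X$ is of Fano type, and deduced that a quasi-\'etale cover of $X$ is a product \cite[Thm.1.1, Cor.1.2]{Hor26}. He conjectured that the $V_i$ are also integrable when $X$ is smooth and rationally connected, and this has since been proved in \cite{OAI26a}. For singular rationally connected varieties the statement is false \cite[Ex.4.3]{Hor26}. Our first result contains both theorems. It shows that the singularities play no role once the positivity is measured on the smooth locus.

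\begin{theorem}\label{thm:main}
Let $X$ be a normal projective variety such that $T_X=V_1\oplus V_2$. Assume that there is a morphism $f\colon C\to X_{\reg}$ from a smooth projective curve, of any genus, such that $f^*T_X$ is ample. Then $V_1$ and $V_2$ are integrable with algebraic leaves. Moreover there is a finite quasi-\'etale cover
$$
X_1\times X_2\to X
$$
on which $V_i$ lifts to $p_{X_i}^*T_{X_i}$.
\end{theorem}

Such a curve exists on rationally connected manifolds and on varieties of Fano type \cite[Thm.1.3]{JLR25}; for klt Fano varieties it can even be chosen rational \cite{Xu26}. It also exists on $\Q$-factorial lc Fano varieties without reflexive tensor forms \cite[Thm.1.5]{JLR25}, and whenever $T_X$ has positive minimal slope for some polarisation \cite[Thm.1.7]{JLR25}. The hypothesis allows very bad singularities: it holds for the normalised blow-up of $\PP^n$ along any proper subscheme.

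The integrability requires neither compactness nor algebraicity, and the assumption on the complement can be weakened.

\begin{theorem}\label{thm:manifold}
Let $M$ be a connected complex manifold such that $T_M=V_1\oplus V_2$. Assume that there is a holomorphic map $f\colon C\to M$ from a compact Riemann surface such that $f^*V_1$ is ample and $f^*V_2$ is nef. Then $V_1$ is integrable and $\operatorname{Hom}(V_1,V_2)=0$.
\end{theorem}

One would like to remove the condition on $V_2$ altogether. Example \ref{ex:open} shows that this is impossible. For projective klt varieties, however, each factor can be treated on its own. This follows from a statement without any positivity assumption.

\begin{theorem}\label{thm:klt}
Let $X$ be a normal projective variety such that $(X,\Delta)$ is klt for some boundary $\Delta$, and let $T_X=V_1\oplus V_2$. Then there are (possibly zero) foliations $R_i\subset V_i$, whose general leaves have algebraic, rationally connected closures, such that for $i=1,2$:
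\begin{enumerate}
\item $\det(V_i/R_i)^*$ is pseudoeffective;
\item the bracket tensor $\bigwedge^2V_i\to V_{3-i}$ factors through a morphism
$$
\textstyle\bigwedge^2(V_i/R_i)\to R_{3-i}.
$$
\end{enumerate}
\end{theorem}

Since $(V_1/R_1)^*$ is a subsheaf of $V_1^*$, we obtain:

\begin{corollary}\label{cor:one}
In the situation of Theorem \ref{thm:klt}, assume that no subsheaf of $V_1^*$ of rank at least two has pseudoeffective determinant. Then $V_1$ is integrable. If the same holds for subsheaves of rank one, then $V_1$ has algebraic leaves, and the closure of a general leaf is rationally connected.
\end{corollary}

On a variety of Fano type both factors satisfy these conditions \cite[Sect.2.2]{Hor26}, so this is a second generalisation of \cite[Thm.1.1]{Hor26}. We do not know whether Corollary \ref{cor:one} holds for all normal projective varieties.

\subsection{Background and strategy of proof}

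Beauville \cite{Bea00} conjectured that an \emph{integrable} splitting of the tangent bundle of a compact K\"ahler manifold splits the universal cover; a proof is given in \cite{OAI26b}. He also observed that direct factors need not be integrable. On Fano manifolds, splittings with a factor of rank at most two were treated by Campana and Peternell \cite{CPe02}. On rationally connected manifolds, one integrable factor is enough to obtain a product \cite[Thm.1.4]{Hor07}. When $X$ is smooth, the foliations $R_i$ of Theorem \ref{thm:klt} can be obtained by applying \cite{OAI26a} to the fibres of the rational quotient, cf.\ \cite{Hor08}, \cite[Sect.5]{OAI26a}. The case $R_1=R_2=0$ is due to Cao and H\"oring \cite{CH24}, and we use their theorem for the inclusion of the image in $R_{3-i}$.

The proof in \cite{Hor26} is an induction by the MMP, and the product structure comes from \cite[Thm.C]{DGP24}. Both steps need klt singularities. The proof in \cite{OAI26a} extends a rational curve to a map from $\PP^1\times\PP^1$ whose rulings are tangent to $V_1$ and $V_2$. It depends on the ampleness of the diagonal, hence on the genus being zero.

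We work with linear objects instead. As in these papers, the starting point is that $V_i$ can be differentiated along $V_{3-i}$. The bracket tensor of $V_1$ is thus a morphism $A\to B$, where $A$ can be differentiated along $V_2$ and $B$ along $V_1$. We adjoin freely the missing derivatives to $A$ and to $B^*$. This gives two bundles of infinite rank with connections, and a horizontal pairing between them. A comparison of slopes on $C$, in the spirit of the jet estimates in \cite{Bos01,BM16}, shows that the pairing has finite rank. Hence $A\to B$ factors through a vector bundle with a connection (Proposition \ref{prop:factor}). For the bracket tensor this bundle is both ample and of degree zero on $C$, so it vanishes. Applied to line bundles, the same proposition separates the variables in every section, and this yields the product structure.

For Theorem \ref{thm:klt} we apply the proposition on the generic fibre of a version of Campana's slope rational quotient \cite{Cam16}.

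\section{Notation and basic facts}

The ground field is $\C$ unless stated otherwise, and manifolds are connected. A fibration is a surjective projective morphism with connected fibres. A distribution on a normal variety $X$ is a saturated subsheaf of $T_X$, and a foliation is a distribution closed under the Lie bracket. It has algebraic leaves if its general leaf is algebraic, or equivalently if it is tangent to the fibres of a rational map and has the same dimension as these fibres. A Weil divisor $D$ is pseudoeffective if $D+H$ is $\Q$-linearly equivalent to an effective divisor for every ample $\Q$-divisor $H$.

If $T_X=V_1\oplus V_2$, we write $v=v_1+v_2$ for the components of a vector field. The \emph{bracket tensor} of $V_i$ is the $\sO_X$-linear map
$$
\textstyle\bigwedge^2V_i\to V_{3-i},\qquad v\wedge w\mapsto[v,w]_{3-i}.
$$
It vanishes exactly when $V_i$ is integrable.

\subsection{Curves}

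A \emph{curve in} a manifold is a holomorphic map from a compact Riemann surface $C$. A vector bundle on $C$ is ample (resp.\ nef) if and only if its minimal slope $\mu^{\min}$ is positive (resp.\ non-negative), and $\mu^{\min}$ is additive under tensor products. We set $\mu^{\min}(0)=+\infty$. A bundle on $C$ with a holomorphic connection has degree zero.

The next lemma is due to Jovinelly, Lehmann and Riedl \cite[Thm.1.6, Sect.3.1]{JLR25}. We recall the short argument.

\begin{lemma}\label{lem:free}
Let $U$ be a smooth quasi-projective variety containing a curve $f\colon C\to U$ such that $f^*T_U$ is ample. Then a general point of $U$ lies on such a curve, and $\pi_1(U)$ is finite.
\end{lemma}

\begin{proof}
Fix points $t_0\neq t_1$ on $C$, spread out the data, and specialise to a finite field over which $f^*T_U$ is still ample. After composing $f$ with a high power of the Frobenius we have
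\begin{equation}\label{eq:H1}
H^1(C,f^*T_U(-t_0-t_1))=0.
\end{equation}
The scheme of morphisms is smooth over the base at this point \cite[II.1.7]{Kol96}. Since \eqref{eq:H1} and ampleness are open conditions, we may assume that both hold over $\C$.

Let $S$ be a smooth irreducible neighbourhood of $[f]$ in the scheme of morphisms sending $t_0$ to $f(t_0)$. By \eqref{eq:H1} the evaluation $e\colon S\to U$ at $t_1$ is dominant. This gives the first claim, and shows that $e_*\pi_1(S)$ has finite index in $\pi_1(U)$. A path from $t_1$ to $t_0$ defines a homotopy from $e$ to a constant map, so this subgroup is trivial.
\end{proof}

\begin{theorem}[{\cite{Bos01,BM16}, \cite[Thm.1]{KST07}}]\label{thm:BM}
Let $\sF$ be a foliation on a normal projective variety $X$, and let $C\subset X_{\reg}$ be a complete curve along which $\sF$ is a subbundle. If $\sF|_C$ is ample, the leaves meeting $C$ are algebraic.
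\end{theorem}

\subsection{Movable classes}

Let $X$ be a $\Q$-factorial projective variety. A class $\alpha\in N_1(X)_\R$ is movable if it is non-negative on all effective divisors. It defines a degree $\deg_\alpha$ and slopes for torsion-free sheaves. Harder--Narasimhan filtrations exist, and $\mu^{\min}_\alpha$ is additive under reflexive tensor products \cite{GKP16}, \cite[Sect.2]{CP19}. Clearly $\mu^{\min}_{\alpha+\beta}\geq\mu^{\min}_\alpha+\mu^{\min}_\beta$.

\begin{theorem}[Campana--P\u aun]\label{thm:CP}
Let $Y$ be a projective manifold and $\sG\subset T_Y$ a foliation.
\begin{enumerate}
\item If $\mu_\alpha^{\min}(\sG)>0$ for a movable class $\alpha$, then $\sG$ has algebraic leaves, and the closure of a general leaf is rationally connected.
\item Suppose that $\sG$ is defined by a fibration $q\colon Y\to Z$. Let $\Delta$ be a $\Q$-divisor with snc support and coefficients in $[0,1]$, all of whose components dominate $Z$. If $K_Y+\Delta$ is pseudoeffective on a very general fibre, then $\det\sG^*+\Delta$ is pseudoeffective.
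\end{enumerate}
\end{theorem}

Part (1) is \cite[Thm.1.1]{CP19}. Part (2) is \cite[Thm.2.11]{CP15}; see Remark 3.3 and the proof of Theorem 3.4 in \cite{CP19} for this formulation.

\subsection{Differential forms on klt varieties}

\begin{theorem}\label{thm:forms}
Let $X$ be a variety with klt singularities.
\begin{enumerate}
\item \cite{GKKP11}, \cite[Thm.5.2]{Keb13} For every morphism $S\to X$ from a smooth variety there is a pull-back $H^0(X,\Omega_X^{[m]})\to H^0(S,\Omega^m_S)$. It is the usual one over $X_{\reg}$, and it is compatible with compositions $S'\to S\to X$.
\item \cite[Thm.2]{CH24} If $X$ is projective and $\Q$-factorial, every distribution $\sF$ such that $\det(T_X/\sF)^*$ is pseudoeffective is integrable.
\end{enumerate}
\end{theorem}

\section{Partial connections on manifolds with split tangent bundle}

In this section $M$ is a complex manifold with $T_M=V_1\oplus V_2$. The factors are not assumed to be integrable, and we allow $V_2=0$. The letters $\xi$ and $\eta$ denote local sections of $V_1$ and $V_2$ respectively.

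\subsection{Adjoining derivatives}

A \emph{$V_i$-connection} on an $\sO_M$-module $E$ is a bi-additive map $V_i\times E\to E$, $(v,e)\mapsto\nabla_ve$, which is $\sO_M$-linear in $v$ and satisfies the Leibniz rule in $e$. A morphism commuting with all these operators is \emph{$V_i$-horizontal}. The basic examples are the Bott connections
\begin{equation}\label{eq:bott}
\nabla_\eta\xi=[\eta,\xi]_1\quad\text{on }V_1,\qquad\qquad\nabla_\xi\eta=[\xi,\eta]_2\quad\text{on }V_2.
\end{equation}
A connection on $E$ amounts to a $V_1$-connection together with a $V_2$-connection. We call it \emph{mixed-flat} if
\begin{equation}\label{eq:mixed}
\nabla_\xi\nabla_\eta e-\nabla_\eta\nabla_\xi e-\nabla_{[\xi,\eta]}e=0
\end{equation}
for all $\xi,\eta,e$. The left hand side is a component of the curvature, so it is $\sO_M$-linear in each argument. The dual of a mixed-flat connection is mixed-flat.

\begin{lemma}\label{lem:adjoin}
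Let $A$ be a vector bundle with a $V_2$-connection. There is an increasing union $P=\bigcup_{k\geq0}P_k$ of vector bundles with
$$
P_0=A,\qquad P_k/P_{k-1}\simeq V_1^{\otimes k}\otimes A,
$$
and a mixed-flat connection on $P$ extending the $V_2$-connection of $A$, with the following properties.
\begin{enumerate}
\item If $E$ is an $\sO_M$-module with a $V_1$-connection, every morphism $\psi\colon A\to E$ has a unique $V_1$-horizontal extension $\Psi\colon P\to E$.
\item If moreover $E$ has a mixed-flat connection and $\psi$ is $V_2$-horizontal, then $\Psi$ is horizontal.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose local frames $(\xi_i)$, $(\eta_j)$ and $(a_s)$ of $V_1$, $V_2$ and $A$. Let $P$ be the free module on symbols $e_{w,s}$, where $w$ runs through the finite words in the indices $i$, and identify $e_{\emptyset,s}$ with $a_s$. Define a $V_1$-connection by $\nabla_{\xi_i}e_{w,s}=e_{iw,s}$. Then (1) holds, with
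$$
\Psi(e_{i_1\dots i_k,s})=\nabla_{\xi_{i_1}}\cdots\nabla_{\xi_{i_k}}\psi(a_s).
$$
By this universal property the local constructions glue. The submodule $P_k$ spanned by the words of length at most $k$ does not depend on the frames, since $P_{k+1}$ is generated by $P_k$ and the $\nabla_\xi P_k$. The map $\xi\otimes e\mapsto\nabla_\xi e$ induces an $\sO_M$-linear isomorphism $V_1\otimes(P_k/P_{k-1})\to P_{k+1}/P_k$.

Suppose that the $V_2$-connection has been defined on $P_k$. We extend it to $P_{k+1}$ by setting, for $w$ of length $k$,
$$
\nabla_{\eta_j}e_{iw,s}:=\nabla_{\xi_i}\nabla_{\eta_j}e_{w,s}-\nabla_{[\xi_i,\eta_j]}e_{w,s}\ \in P_{k+1}.
$$
There is no compatibility to check, because the $e_{iw,s}$ are distinct elements of a basis. Equation \eqref{eq:mixed} now holds on the frames, hence everywhere. It also forces the formula above, so the local definitions glue.

For (2), put $\delta_\eta(e)=\nabla_\eta\Psi(e)-\Psi(\nabla_\eta e)$. This expression is $\sO_M$-bilinear and vanishes on $P_0$. Since $\Psi$ is $V_1$-horizontal, equation \eqref{eq:mixed} on $P$ and on $E$ gives
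$$
\delta_\eta(\nabla_\xi e)=\nabla_\xi(\delta_\eta(e))-\delta_{[\xi,\eta]_2}(e).
$$
By induction $\delta$ vanishes on every $P_k$.
\end{proof}

\subsection{Factorisation through a connection}

\begin{proposition}\label{prop:factor}
Let $f\colon C\to M$ be a curve such that $f^*V_1$ is ample and $f^*V_2$ is nef. Let $A$ be a vector bundle with a $V_2$-connection, $B$ a vector bundle with a $V_1$-connection, and $\varphi\colon A\to B$ an arbitrary $\sO_M$-linear map. Then $\varphi$ factors as
$$
A\xrightarrow{\ u\ }I\xrightarrow{\ v\ }B,
$$
where $I$ is a vector bundle of finite rank with a connection, $u$ is $V_2$-horizontal and $v$ is $V_1$-horizontal. If $f^*A$ is ample, then $\varphi=0$.
\end{proposition}

\begin{proof}
We may assume that $V_1$, $A$ and $B$ are non-zero.

{\em Step 1. A horizontal pairing.}
Let $P\supset A$ be given by Lemma \ref{lem:adjoin}. Exchanging the roles of $V_1$ and $V_2$, the lemma also gives $P'\supset B^*$ with $P'_l/P'_{l-1}\simeq V_2^{\otimes l}\otimes B^*$. By (1) the transpose of $\varphi$ extends to a $V_2$-horizontal map $P'\to A^*$. We view it as a $V_2$-horizontal map $A\to(P')^*$, which by (2) extends to a horizontal map $P\to(P')^*$. Thus we have a horizontal pairing
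$$
\langle\ ,\ \rangle\colon P\otimes P'\to\sO_M
$$
whose restriction to $A\otimes B^*$ is given by $\varphi$.

{\em Step 2. The rank of the pairing is constant.}
On a polydisc choose bases $(e_i)$ of $P$ and $(e'_j)$ of $P'$. Since the pairing is horizontal, a derivative of an $r\times r$ minor of the matrix $(\langle e_i,e'_j\rangle)$ is a finite $\sO_M$-linear combination of $r\times r$ minors. So if all these minors vanish at one point, they vanish there to infinite order, hence identically. As $M$ is connected, the rank $\rho\in\mathbb N\cup\{\infty\}$ is the same at all points.

{\em Step 3. The rank is finite.}
Set
$$
\varepsilon=\mu^{\min}(f^*V_1)>0,\qquad a=\mu^{\min}(f^*A),\qquad b=\mu^{\max}(f^*B).
$$
Let $I_k$ be the quotient of $f^*P_k$ by the subsheaf of sections orthogonal to $f^*P'$, so that $0=I_{-1}\subset I_0\subset I_1\subset\cdots$. For fixed $k$ the kernels of $f^*P_k\to f^*(P'_l)^*$ form a decreasing sequence of saturated subsheaves. Hence $I_k$ embeds in $f^*(P_l')^*$ for $l\gg0$. This bundle is an iterated extension of the bundles $f^*((V_2^*)^{\otimes j}\otimes B)$, which have maximal slope at most $b$ because $f^*V_2$ is nef.

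On the other hand $I_j/I_{j-1}$ is a quotient of $f^*(V_1^{\otimes j}\otimes A)$. Denoting its rank by $r_j$, we obtain for every $k$
$$
\sum_{j=0}^kr_j\,(a+j\varepsilon)\ \leq\ \deg I_k\ \leq\ b\sum_{j=0}^kr_j.
$$
Since $a+j\varepsilon-b\geq1$ for all but finitely many $j$, the sum $\sum_jr_j$ is finite. All minors of larger size vanish along $f(C)$, so $\rho<\infty$.

{\em Step 4. Conclusion.}
Let $I$ be the quotient of $P$ by the subsheaf orthogonal to $P'$. This subsheaf is stable under $\nabla$, so $I$ inherits a connection. Near any point some $\rho\times\rho$ minor is invertible and all larger minors vanish. The corresponding $\rho$ sections of $P$ therefore form a frame of $I$. Let $u$ be induced by $A\subset P$, and let $v$ be given by pairing with $B^*\subset P'$. These maps have the required properties.

For $k\gg0$ the bundle $f^*I$ is a quotient of $f^*P_k$. If $f^*A$ is ample, so are $f^*P_k$ and $f^*I$. But $f^*I$ has degree zero, so $I=0$.
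\end{proof}

\begin{remark}\label{rem:degree}
We will also need an algebraic variant. Let $M$ be a smooth variety over a field of characteristic zero, and let $\deg\colon\pic(M)\to\R$ be a homomorphism such that
\begin{enumerate}
\item[(D1)] effective divisors have non-negative degree;
\item[(D2)] the minimal slope of non-zero vector bundles (taken over torsion-free quotients) is finite and additive under tensor products;
\item[(D3)] line bundles with a connection have degree zero.
\end{enumerate}
Then Proposition \ref{prop:factor} holds with $f$ replaced by the identity of $M$, if we read ``ample'' as $\mu^{\min}>0$ and ``nef'' as $\mu^{\min}\geq0$. Indeed Lemma \ref{lem:adjoin} and Steps 1 and 2 apply to Zariski local frames, and Steps 3 and 4 use only these three properties of the degree.
\end{remark}

\begin{corollary}\label{cor:separate}
Assume that $M$ is simply connected and contains a curve on which $T_M$ is ample. For $i=1,2$ let $L_i$ be a line bundle with a $V_{3-i}$-connection. Then every global section of $L_1\otimes L_2$ is a finite sum $\sum_j a_j\otimes b_j$, where the $a_j\in H^0(M,L_1)$ are $V_2$-horizontal and the $b_j\in H^0(M,L_2)$ are $V_1$-horizontal.
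\end{corollary}

\begin{proof}
View the section as a map $L_1^*\to L_2$ and factor it through $I$ as in Proposition \ref{prop:factor}. The curvature of $I$ is a morphism $\bigwedge^2T_M\to\mathcal End(I)$. It vanishes by the same proposition, applied to the splitting $T_M=T_M\oplus0$. So $I$ has a global horizontal frame, and we take for $a_j$ and $b_j$ the components of $u$ and $v$ in this frame.
\end{proof}

\section{A fibration on klt varieties}

This section is only needed for Theorem \ref{thm:klt}. Throughout, $X$ is a $\Q$-factorial projective variety with klt singularities. The following statement adapts the slope rational quotient of \cite{Cam16}. We give a proof, based on the methods of \cite{CP19}, because that paper deals with log smooth pairs.

\begin{proposition}\label{prop:quotient}
There are an almost holomorphic fibration $\phi\colon X\dashrightarrow Y$, defining a foliation $R\subset T_X$, and a movable class $\beta$ on $X$ such that:
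\begin{enumerate}
\item $\beta\cdot G=0$ for every divisor $G$ that is numerically trivial on the general fibre;
\item $\mu^{\min}_\beta(R)>0$;
\item if $\alpha$ is movable and $\mu_\alpha^{\min}(R)>0$, then no subsheaf of $T_X/R$ has positive $\alpha$-degree.
\end{enumerate}
\end{proposition}

\subsection{Logarithmic models}

A \emph{model} is a projective resolution $\pi\colon W\to X$ whose exceptional locus is a reduced snc divisor $D$. A distribution $\sF\subset T_X$ of corank $m$ induces a saturated subsheaf $\sF_W\subset T_W(-\log D)$, and saturated subsheaves of rank one
$$
L(\sF)=\det(T_X/\sF)^*\subset\Omega_X^{[m]},\qquad
L_W(\sF)=\det(T_W(-\log D)/\sF_W)^*\subset\Omega^m_W(\log D).
$$
If $\sF$ is defined by a fibration $p\colon W\to Y$, generic smoothness for the strata of $D$ shows that
\begin{equation}\label{eq:trivial}
T_W(-\log D)/\sF_W\simeq p^*T_Y\quad\text{over a dense open subset of }Y.
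\end{equation}

\begin{lemma}\label{lem:discrepancy}
Let $\sF$ be a distribution on $X$.
\begin{enumerate}
\item On every model, $L_W(\sF)\sim_\Q\pi^*L(\sF)+\sum_{E\subset D}a_EE$ with $a_E\geq0$.
\item If $\sF$ is defined by a rational map $\phi\colon X\dashrightarrow Y$ with connected fibres and $L(\sF)$ is pseudoeffective, then $\phi$ is almost holomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use the covering argument from the proof of the Bogomolov--Sommese vanishing in \cite{GKKP11}. Fix $E$, and let $X'$ be the index one cover of $L(\sF)$ over a neighbourhood of the generic point of $\pi(E)$. It is klt, and the reflexive pull-back of $L(\sF)$ is generated by a reflexive $m$-form $\omega$. Choose a resolution $W'\to X'$ with a morphism $g\colon W'\to W$ and a prime divisor $E'$ dominating $E$, with ramification index $e$. At the generic point of $E'$ we have $g^*\Omega_W^m(\log E)=\Omega^m_{W'}(\log E')$. There the pull-back $\omega'$ of $\omega$ is a rational section of $g^*L_W(\sF)$ of order $ea_E$. It is regular by Theorem \ref{thm:forms}(1), so $a_E\geq0$.

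(2) Choose a model on which $\phi$ becomes a morphism $p$, and let $E\subset D$ be a component dominating $Y$. On a very general fibre $L_W(\sF)$ is trivial by \eqref{eq:trivial}, and $\pi^*L(\sF)$ is pseudoeffective. Hence (1) gives $a_E=0$. Near a general point of $E'$ the form $\omega'$ is thus a unit times the pull-back of a volume form on $Y$. So the kernel of $\omega'|_{E'}$ is the tangent space to the fibres of $E'\to Y$.

By Theorem \ref{thm:forms}(1) the form $\omega'|_{E'}$ is generically pulled back from the image of $E'$ in $X'$. Hence the general fibres of $E'\to X'$ are contracted in $Y$. The image of $E$ in $X\times Y$ therefore has dimension $\dim\pi(E)\leq\dim X-2$.

It follows that on the normalised graph of $\phi$, no divisor that is exceptional over $X$ dominates $Y$. Since $X$ is $\Q$-factorial, these divisors cover the exceptional locus. Thus $\phi$ is almost holomorphic.
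\end{proof}

\subsection{Vertical classes}

A movable class on $X$ or on a model pulls back to a movable class on every higher model, and the pull-back is zero on the new exceptional divisors. The degrees of the sheaves $\sF_W$ do not change, so we identify a class with its pull-backs. We say that $\sF$ is \emph{$\alpha$-positive} if $\mu_\alpha^{\min}(\sF_W)>0$.

For a foliation $\sH$, let $\sH^+_\alpha\subset\sH$ be the distribution given by the positive part of the Harder--Narasimhan filtration of $\sH_W$. It contains every $\alpha$-positive distribution in $\sH$. The map $\bigwedge^2(\sH^+_\alpha)_W\to\sH_W/(\sH_\alpha^+)_W$ induced by the bracket vanishes for slope reasons. Saturating in $T_W$ does not decrease $\mu_\alpha^{\min}$, so Theorem \ref{thm:CP}(1) shows that $\sH_\alpha^+$ is a foliation with algebraic leaves.

Suppose that $\sH$ is defined by a fibration $h\colon W\to Z$, and let $H$ be ample on $Z$. A movable class $\gamma$ is \emph{$\sH$-vertical} if $\gamma\cdot h^*H=0$. Equivalently, $\gamma$ vanishes on all prime divisors that do not dominate $Z$, so the notion is independent of the models. For a divisor $G$ on $W$ we have:
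\begin{enumerate}
\item[(V1)] If $G$ is numerically trivial on the general fibre, then $G\cdot\gamma=0$ for all vertical $\gamma$. Indeed for every ample $\Q$-divisor $A$, the divisors $A\pm G$ are $\Q$-linearly equivalent to effective ones over the generic point of $Z$.
\item[(V2)] If $G\cdot\gamma\geq0$ for all vertical $\gamma$, then $G$ is pseudoeffective on a very general fibre. Indeed by duality of cones, $G$ is a limit of classes of the form (effective) $+\,t\,h^*H$ with $t\in\R$.
\end{enumerate}

\begin{lemma}\label{lem:weakpos}
Let $R\subsetneq\sH$ be foliations with algebraic leaves. Suppose that $\deg_\gamma(\sH_W/R_W)\leq0$ for all $\sH$-vertical classes $\gamma$ on all models. Then the same inequality holds for all movable classes.
\end{lemma}

\begin{proof}
Let $\alpha$ be a movable class on a model $W_0$. Choose a higher model and fibrations between projective manifolds
$$
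W\xrightarrow{\ p\ }Y\xrightarrow{\ q\ }Z
$$
such that $p$ defines $R$ and $q\circ p$ defines $\sH$. Let $\sG$ be the foliation defined by $q$. For a prime divisor $B\subset Y$ dominating $Z$, let $B_j$ be the components of $p^*B$ that dominate $B$. Denote by $t_j$ their multiplicities in $p^*B$ and by $d_j\in\{0,1\}$ their multiplicities in $D$. Set
$$
\Delta=\sum_B\Big(\min_j\frac{t_j-1+d_j}{t_j}\Big)B.
$$

We can arrange that every $p$-exceptional divisor (i.e.\ one whose image has codimension at least two) is exceptional over $W_0$, and that $\Delta$ has snc support. To see this, flatten $W_0\dashrightarrow Y$. Take a smooth dense open subset of the base over which the fibres are reduced and every divisor exceptional over $X$ is dominant. Blow up the base until it is smooth and the complement of this subset is an snc divisor, then resolve the pulled back family. The support of $\Delta$ lies in that complement.

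The map $dp\colon\sH_W/R_W\to p^*\sG$ is regular at the generic point of every divisor that is not $p$-exceptional. By \eqref{eq:trivial} it is an isomorphism over a dense open subset of $Y$. Near a general point of $B_j$ we can write $p=(w_1^{t_j},w_2,\dots,w_m)$, with $q$ a projection onto some of the last $m-1$ coordinates. So $\det dp$ vanishes to order $t_j-1+d_j$ along $B_j$. Therefore
\begin{equation}\label{eq:orbifold}
\det(\sH_W/R_W)^*\sim_\Q p^*(\det\sG^*+\Delta)+\Gamma-E,
\end{equation}
where $E$ is effective and $p$-exceptional, $\Gamma$ is effective and does not dominate $Y$, and for every $B$ at least one $B_j$ is not a component of $\Gamma$.

Let $z\in Z$ be very general. By (V2) and \eqref{eq:orbifold} the divisor $p^*(K_{Y_z}+\Delta_z)+\Gamma_z$ is pseudoeffective on $W_z$. Let $\theta$ be a smooth form representing $K_{Y_z}+\Delta_z$, and choose a positive current $p^*\theta+[\Gamma_z]+dd^c\chi$. Over a dense Zariski open subset of $Y_z$ the function $\chi$ is plurisubharmonic on the compact fibres of $p$. So it descends to a $\theta$-plurisubharmonic function $\psi$.

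Every prime divisor of $Y_z$ is dominated by a prime divisor of $W_z$ not contained in $\Gamma_z$. Near a general point of the latter, $p$ is open and $\chi$ is bounded above. Hence $\psi$ is locally bounded above outside a subset of codimension two, so it extends to $Y_z$. Thus $K_{Y_z}+\Delta_z$ is pseudoeffective.

By Theorem \ref{thm:CP}(2) the divisor $\det\sG^*+\Delta$ is pseudoeffective. Since $E\cdot\alpha=0$, we conclude by \eqref{eq:orbifold}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quotient}]
Consider the foliations $R$ with algebraic leaves that are $\beta_0$-positive for some $R$-vertical class $\beta_0$ on some model. The zero foliation is one of them. Choose $R$ of maximal rank.

We claim that no foliation $\sH\supsetneq R$ with algebraic leaves is positive for any movable class. Otherwise choose such an $\sH$ of minimal rank. By Lemma \ref{lem:weakpos} there is an $\sH$-vertical class $\gamma$ with $\deg_\gamma(\sH_W/R_W)>0$. The class $\beta_0$ is $\sH$-vertical, and $\deg_{\beta_0}(\sH_W/R_W)=0$ by \eqref{eq:trivial} and (V1). For $N\gg0$ the foliation $R$ is positive for $\gamma'=\gamma+N\beta_0$, and $\sH_W/R_W$ has positive $\gamma'$-degree. Thus $R\subsetneq\sH^+_{\gamma'}$, and $\sH^+_{\gamma'}=\sH$ by minimality. As $\gamma'$ is $\sH$-vertical, this contradicts the maximality of $R$.

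By the claim, $(T_X)^+_\alpha=R$ whenever $R$ is $\alpha$-positive. For classes pulled back from $X$ this is (3). Moreover $L_W(R)\cdot\beta_0=0$, so for any movable class $\gamma$ and $N\gg0$ we get
$$
L_W(R)\cdot\gamma=L_W(R)\cdot(\gamma+N\beta_0)\geq0.
$$
Hence $L_W(R)$ and its push-forward $L(R)$ are pseudoeffective. By Lemma \ref{lem:discrepancy}(2) the map $\phi$ defining $R$ is almost holomorphic.

Set $\beta=\pi_*\beta_0$. Then (1) follows from (V1). For a distribution $\sF\subsetneq R$, the pseudoeffectivity of $L(R)$ and Lemma \ref{lem:discrepancy}(1) give
$$
\deg_\beta(R/\sF)=(L(R)-L(\sF))\cdot\beta\geq-L_W(\sF)\cdot\beta_0=\deg_{\beta_0}(R_W/\sF_W)>0.
$$
This proves (2).
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:manifold}]
By \eqref{eq:bott} the bundles $V_1$ and $\bigwedge^2V_1$ have $V_2$-connections, and $V_2$ has a $V_1$-connection. The first two are ample on $C$. By Proposition \ref{prop:factor} all morphisms from them to $V_2$ vanish, in particular the bracket tensor.
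\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both factors are integrable by Theorem \ref{thm:manifold}, applied to $X_{\reg}$. They have algebraic leaves by Lemma \ref{lem:free} and Theorem \ref{thm:BM}.

By Lemma \ref{lem:free} the universal cover $U\to X_{\reg}$ is finite. We replace $X$ by its normalisation in $U$, and show that $X$ is then a product. Now $U\subset X$ is a smooth, simply connected open subset whose complement has codimension at least two. Curves lift to $U$ after \'etale base change, so a general point of $U$ lies on a curve on which $T_U$ is ample.

{\em Step 1. Separation of variables.}
Let $K_i\subset\C(X)$ be the field of rational functions annihilated by $V_{3-i}$, and let $Y_i$ be a smooth projective model of $K_i$. As the leaves are algebraic, $\dim Y_i=\rk V_i$, and the rational map
$$
\phi=(\phi_1,\phi_2)\colon X\dashrightarrow Y_1\times Y_2
$$
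is dominant and generically finite.

By the Frobenius theorem $U$ is covered by products of polydiscs $U_1\times U_2$ on which $V_i=p_{U_i}^*T_{U_i}$. We say that a divisor on $U$ has \emph{type $i$} if $V_{3-i}$ is tangent to all its components. Equivalently, it is a pull-back from $U_i$ in every such chart. The divisor of an element of $K_i$ has type $i$.

If $D_i$ has type $i$, differentiation of functions defines a $V_{3-i}$-connection on $\sO_U(D_i)$. Holomorphic sections of $\sO_U(D_i)$ are rational functions, since $X\setminus U$ has codimension at least two. So the space of horizontal sections is
$$
S(D_i):=K_i\cap H^0(U,\sO_U(D_i)),
$$
and it has finite dimension. Corollary \ref{cor:separate} says that the multiplication map
\begin{equation}\label{eq:onto}
S(D_1)\otimes S(D_2)\to H^0(U,\sO_U(D_1+D_2))
\end{equation}
is surjective.

{\em Step 2. The map $\phi$ is birational.}
Choose transcendence bases $x$ of $K_1$ and $y$ of $K_2$. For $g\in\C(X)$ there is a non-zero $h\in\C[x,y]$ such that $hg$ is integral over $\C[x,y]$. Every polar component of $hg$ is a polar component of a member of $x$ or $y$, so it has type 1 or 2. By \eqref{eq:onto} the function $hg$, and hence $g$, lies in the field generated by $K_1$ and $K_2$.

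{\em Step 3. Every divisor $H$ on $U$ is linearly equivalent to a sum $D_1+D_2$ with $D_i$ of type $i$.}
Let $U^0\subset U$ be the locus where $\phi$ is defined and \'etale. By Step 2, $\phi|_{U^0}$ is an open immersion. In a chart $U_1\times U_2$ the map $\phi$ is a product of meromorphic maps $U_i\dashrightarrow Y_i$, so $U^0$ meets the chart in a product. Hence every prime divisor in $U\setminus U^0$ has type 1 or 2.

A holomorphic $1$-form on $Y_1$ pulls back to a $1$-form on $U$. This vanishes along every curve on which $T_U$ is ample, so it is zero. Thus $H^1(Y_1,\sO_{Y_1})=0$ and $\pic(Y_1\times Y_2)=\pic(Y_1)\times\pic(Y_2)$. On $U^0$ we therefore have $H\sim\phi_1^*G_1+\phi_2^*G_2$ for some divisors $G_i$ on $Y_i$. The closure of $\phi_i^*G_i$ in $U$ has type $i$, and the claim follows.

{\em Step 4. Conclusion.}
Apply Step 3 to a very ample divisor $H$ on $X$. Let $a_0,\dots,a_r$ and $b_0,\dots,b_s$ be bases of $S(D_1)$ and $S(D_2)$. By \eqref{eq:onto} the products $a_jb_k$ span $H^0(X,\sO_X(H))$, so they define a closed embedding of $X$. A dense open subset is mapped to the Segre variety, which is closed. Thus we obtain a closed embedding
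$$
(p_1,p_2)\colon X\hookrightarrow\PP^r\times\PP^s.
$$
Since $dp_i$ vanishes on $V_{3-i}$, the variety $X_i=p_i(X)$ has dimension at most $\rk V_i$. Comparing dimensions we get $X=X_1\times X_2$. The inclusion $V_i\subset p_{X_i}^*T_{X_i}$ is an equality, because both sheaves are saturated and have the same rank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:klt}]
A small $\Q$-factorialisation of $X$ exists \cite[Cor.1.37]{Kol13} and is klt. The splitting lifts to it, and the conclusions descend. So we assume that $X$ is $\Q$-factorial and klt, and take $\phi$, $R$ and $\beta$ from Proposition \ref{prop:quotient}.

{\em Step 1. The foliations $R_i$.}
Let $M$ be the smooth locus of the generic fibre of $\phi$, a variety over $\C(Y)$. Then $T_M=R|_M$, and $(T_X/R)|_M$ is trivial. By Proposition \ref{prop:quotient}(1) the class $\beta$ induces a homomorphism $\deg\colon\pic(M)\to\R$, and the $\beta$-slopes of a sheaf on $X$ are the slopes of its restriction to $M$. In particular (D1) and (D2) hold, and no subsheaf of $T_X/R$ has positive degree. Hence $\operatorname{Hom}(R,T_X/R)=0$, so the projectors of the splitting preserve $R$:
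$$
R=R_1\oplus R_2,\qquad R_i=R\cap V_i.
$$
On $M$ the sheaf $V_i/R_i$ is a direct factor of a trivial bundle, so it has degree zero and $\mu^{\min}\geq0$. Let $\gamma$ be a movable class. Proposition \ref{prop:quotient}(3), applied to $\gamma+N\beta$ with $N\gg0$, gives $\deg_\gamma(V_i/R_i)\leq0$. This proves (1).

{\em Step 2. The kernel of the bracket.}
Let us check (D3). Take a line bundle with a connection on $M$, and extend it to a divisor $G$ on $X$. The connection spreads out to the smooth locus of a general fibre $F$, which is normal and projective. So $G$ has degree zero on all curves in $F_{\reg}$. Hence the $\Q$-Cartier divisor $G|_F$ satisfies $G|_F\cdot H^{\dim F-1}=0$ for every ample $H$ on $F$. By the Hodge index theorem it is numerically trivial, and thus $\beta\cdot G=0$.

We now use Remark \ref{rem:degree} for the splitting $T_M=R_1|_M\oplus R_2|_M$, whose factors have positive minimal slope. Formula \eqref{eq:bott} gives an $R_2$-connection on $V_1|_M$ and an $R_1$-connection on $V_2|_M$. The first one preserves $R_1|_M$, because $R$ is integrable. Since $\mu^{\min}((R_1\otimes V_1)|_M)>0$, every morphism $R_1\otimes V_1\to V_2$ vanishes on $M$, hence on $X$. Thus $[R_1,V_1]\subset V_1$, and by symmetry $[R_2,V_2]\subset V_2$.

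In particular $[R_i,R_i]\subset R\cap V_i=R_i$. Theorem \ref{thm:CP}(1), applied on a resolution, gives the statement on the leaves of $R_i$.

{\em Step 3. The image of the bracket.}
The quotient of $T_X$ by $V_i\oplus R_{3-i}$ is $V_{3-i}/R_{3-i}$. By (1) and Theorem \ref{thm:forms}(2), the distribution $V_i\oplus R_{3-i}$ is integrable. So the bracket tensor of $V_i$ takes values in $R_{3-i}$. Together with Step 2 this proves (2).
\end{proof}

The following examples show the limits of these statements. The first is a variation on Beauville's construction \cite[Sect.2.2]{Bea00}.

\begin{example}\label{ex:lc}
Let $N$ be an ample line bundle on an abelian surface $S$, and let $X_1$ be the associated normal projective cone. Its smooth locus is the total space of $N$, so a basis of $H^0(S,\Omega_S)$ gives closed reflexive forms $\omega_1,\omega_2$ on $X_1$. The variety $X=X_1\times\PP^1$ is Fano with lc singularities. Choose vector fields $s_1,s_2$ on $\PP^1$ with $[s_1,s_2]\neq0$. Let $V_2=T_{X/X_1}$, and let $V_1$ be the graph of
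$$
\omega_1\otimes s_1+\omega_2\otimes s_2\colon T_{X/\PP^1}\to V_2.
$$
Then $T_X=V_1\oplus V_2$, and the bracket tensor of $V_1$ is $(\omega_1\wedge\omega_2)\otimes[s_1,s_2]\neq0$.

On a general complete intersection curve $V_2$ is ample, and $V_1$ is nef as an extension of a trivial bundle by the pull-back of $N$. So ``ample'' cannot be weakened to ``nef'' in Theorems \ref{thm:main} and \ref{thm:manifold}, and \cite[Thm.1.1]{Hor26} does not extend to all lc Fano varieties.
\end{example}

\begin{example}\label{ex:open}
We construct a manifold $M$ with $T_M=V_1\oplus V_2$ such that $V_1$ is ample on a curve but not integrable.

{\em A family of projective structures.}
Let $W\subset\PP^2\times\PP^1$ be a general surface of bidegree $(4,1)$, and let $H$ and $F$ be the pull-backs of the hyperplane classes. Then $H^2=1$, $H\cdot F=4$, $F^2=0$ and $K:=K_{W/\PP^1}=H+F$. Let $W^0$ be the complement of the nodes of the fibres of $W\to\PP^1$.

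A local generator of $K^*\subset T_W$ defines a coordinate, up to translation, along the fibres of $W^0$. The Schwarzian derivatives of the coordinate changes form a cocycle with values in $\sO_W(2K)$. We have $H^1(W,2K)=0$ by Kodaira vanishing, so the fibres of $W^0$ carry projective structures varying holomorphically.

Let $P\to W^0$ be the bundle of germs of projective isomorphisms from $(\PP^1,0)$ to a fibre. It is a principal bundle under the stabiliser $B\subset\mathrm{PGL}_2(\C)$ of $0$. Such a germ is determined by its $2$-jet, so $P\times^B(\PP^1\setminus0)$ is the affine bundle of connections on $K$ along the fibres. Up to a non-zero scalar, its class is the restriction of the image $e\in H^1(W,K)$ of $c_1(K)\in H^1(W,\Omega_W)$. Restricting to a smooth fibre shows that $e\neq0$.

{\em The curve.}
Let $C\subset W^0$ be a general member of $|14H+F|$, and set $L=K|_C$. The map $W\to\PP^2$ is a blow-up of points with exceptional divisor $4H-F$. So the Euler sequence gives a generically surjective map $\sO_W(F-3H)^{\oplus3}\to T_W$. Since $(F-3H)\cdot C=2$, the bundle $T_W|_C$ is ample.

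We have $H^1(W,K-C)=H^1(W,-13H)=0$, so $e|_C\neq0$. Consider the ruled surface $P|_C\times^B\PP^1$ and its section $s$ given by $0\in\PP^1$. This section has normal bundle $L^*$, of degree $-74$, and no section is disjoint from it. Hence the surface is the bundle of lines in an indecomposable vector bundle $E$ of degree zero. By Weil's theorem \cite{Ati57}, $E$ has a flat connection. The section $s$ gives an inclusion $L\subset\mathcal End(E)$, so $L^{\otimes2}$ embeds in the flat bundle $\sE=\mathcal End(E)^{\otimes2}$.

{\em A fibre bundle with a transverse line field.}
Set $Z=(P|_C\times P)/B$, with its projections $\lambda\colon Z\to C$ and $\mu\colon Z\to W^0$. A point of $Z$ over $t\in C$ is a germ $\chi$ of projective isomorphism from $(\PP(E_t),s(t))$ to a fibre of $W^0$. Its derivative gives $\mu^*K\simeq\lambda^*L$. In a flat trivialisation of $E$ we can keep $\chi$ fixed and move its base point $s(t)$. This defines a line subbundle $\sL\subset T_Z$ with $T_Z=T_{Z/C}\oplus\sL$.

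The diagonal defines a section $\sigma$ of $\lambda$, and $\sigma^*T_{Z/C}=(T_P/B)|_C$. This bundle is an extension of $\mathcal A$ by the ample line bundle $L$, where
$$
0\to\sO_C\to\mathcal A\to T_W|_C\to0
$$
is the Atiyah sequence of $K^*$ restricted to $C$. The sequence does not split, since $\deg L\neq0$. Hence $\mathcal A$ is ample by \cite[Thm.2.2]{Gie71}, and so is $\sigma^*T_{Z/C}$.

{\em The splitting.}
Choose linearly independent sections $u_1,u_2\in H^0(W,K)$ and view them as sections of $\lambda^*L$. Let $d$ be the differential along the fibres of $\lambda$, and set
$$
\omega=u_1\,du_2\colon T_{Z/C}\to\lambda^*L^{\otimes2}\subset\lambda^*\sE.
$$
On a fibre of $\lambda$, the function $u_2/u_1$ is non-constant and comes from $W^0$, while $u_1$ is non-constant on the general $B$-orbit. Thus $d\omega=du_1\wedge du_2\neq0$.

Let $M$ be the total space of $\lambda^*\sE$. Omitting pull-backs, the flat connection gives $T_M=T_{Z/C}\oplus\sL\oplus\sE$. Let $V_2=\sL\oplus\sE$, and let $V_1$ be the graph of $\omega$. Then $V_1\simeq T_{Z/C}$ is ample on the curve $\sigma(C)$ in the zero section, and its bracket tensor is $d\omega\neq0$.
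\end{example}

\end{document}
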